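\documentclass[pre,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\er}[1]{Eq.~\eqref{#1}}
\newcommand{\era}[2]{Eqs.~(\ref{#1}) and (\ref{#2})}

\begin{document}

\title{Driven processes with memory: equivalence of ensembles over whole trajectories and the optimal bond dimension of conditioned dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Markov jump process conditioned on a time-extensive observable is equivalent to an unconditioned ``driven'' process, but only on a logarithmic scale or over a small part of the trajectory. We obtain equivalence in total variation over the whole trajectory by giving the driven process a finite memory, and we determine how large this memory must be. The construction is a gauge transformation of a positive continuous matrix product state (cMPS). For trajectories of length $t$, the optimal bond dimension is of order $t^{1/2}$ for integer-valued observables and of order $t$ for time integrals of a function of the configuration. For jump observables with $d$ rationally independent cycle weights, such as the entropy production of a network with $d$ cycles, it is generically $t^{1-1/(2d)+o(1)}$. These are cases of one formula that gives the exponent for every observable. Below the threshold, the overlap of any stochastic dynamics with the conditioned ensemble tends to zero.
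\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much memory a stochastic dynamics needs in order to generate whole trajectories of a Markov process conditioned on a rare value of an observable. We use continuous matrix product states (cMPSs) \cite{Verstraete2010}, for which memory is bond dimension.

Garrahan \cite{Garrahan2016} encoded classical trajectory ensembles as cMPSs. He showed that the generalised Doob transform, which maps the exponentially biased (canonical) ensemble to a driven process \cite{Jack2010,Chetrite2013,Chetrite2015}, is a gauge transformation. Adapting the quantum results of Ref.~\cite{Kiukas2015}, he also compared this ensemble with the sharply conditioned (microcanonical) one. Their overlap in the 1-norm decays sub-exponentially with the trajectory length $t$, and their restrictions to a time $t_0\ll t$ agree.

Local equivalence has since been extended to windows elsewhere in the trajectory \cite{Derrida2019}, and proved in total variation on fixed windows for Brownian motion and other reversible processes \cite{Schmidt2026}. Already for independent variables, however, it fails once a finite fraction of the trajectory is observed \cite{Diaconis1988}. The microcanonical ensemble can instead be generated exactly, by a Doob transform on a state space that includes the running value of the observable \cite{Monthus2022,Coghi2025}. This takes of order $t$ states for a simple count (cf.~\cite{Raveh2024}), and in general infinitely many. The memory cost of rare events was studied in Refs.~\cite{Agha2016,Agha2018}, but for generators of the canonical type.

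Here we ask for a prescribed accuracy in total variation over all of $[0,t]$. We construct driven processes that achieve it, and prove matching lower bounds that apply to all hidden Markov dynamics, with arbitrary time dependence. The memory exponent lies between $1/2$ and $1$, and is fixed by the arithmetic of the observable alone.

Our lower bounds build on ideas from information theory. The accumulation of rounding errors in the distributed summation of Gaussian variables was quantified in Ref.~\cite{Yang2016}, whose rate formula is the analogue of our exponent $1$. Conditioning on intermediate memory states and adding information across scales are techniques from the theory of streaming algorithms \cite{Braverman2020,AdenAli2022}. Sampling with bounded memory was studied in Ref.~\cite{Chatto2021}. To our knowledge, the optimal memory for conditioned dynamics and its arithmetic exponents are new.

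Section~\ref{Sdef} sets up the problem and Sec.~\ref{Sres} states the result. Section~\ref{Sfl} collects estimates on the usual driven process. We construct the driven process with memory in Sec.~\ref{Sup}, prove its optimality in Sec.~\ref{Slow}, and conclude in Sec.~\ref{Scon}.

\section{Conditioned ensembles and their bond dimension}
\label{Sdef}

We consider an irreducible continuous-time Markov chain on $D<\infty$ configurations, started at $C_0$. A trajectory $\omega$ is a record of jumps $\mu=(C\to C')$ and of their times. An ensemble of records is a vector in the Fock space of fields $a_\mu^\dagger(u)$, with vacuum $|\Omega\rangle$, whose coefficients are the probability densities of the records \cite{Garrahan2016}. A cMPS of bond dimension $\chi$ is a vector
\begin{equation}
|\Phi_t\rangle=\langle f|\,\T\exp\Big\{\int_0^t du\Big[\sum_\mu\W_\mu(u)\otimes a_\mu^\dagger(u)-\R(u)\otimes\mathbb{I}\Big]\Big\}\,|P_0\rangle\otimes|\Omega\rangle ,
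\label{cmps}
\end{equation}
where $\W_\mu$ and $\R$ are $\chi\times\chi$ matrices and $\T$ denotes time ordering. The bond space is contracted with $\langle f|$, so that states of different $\chi$ can be compared. The matrices and boundary vectors may depend on $t$. The original dynamics has $\chi=D$, with $\W_\mu=W(C\to C')|C'\rangle\langle C|$, the escape rates on the diagonal of $\R$, $|P_0\rangle=|C_0\rangle$, and $\langle f|$ equal to the flat state $\langle -|=\sum_C\langle C|$.

We call a cMPS {\em positive} if its boundary vectors, the $\W_\mu$, and the off-diagonal part of $-\R$ have non-negative entries. Let $\L=\sum_\mu\W_\mu-\R$, and define a diagonal matrix by $\langle -|\Gg_u=\langle f|\,\T\exp\int_u^t\L$. The gauge transformation \cite{Garrahan2016}
\begin{equation}
\W_\mu\to\Gg\W_\mu\Gg^{-1},\qquad \R\to\Gg\R\Gg^{-1}-(\partial_u\Gg)\Gg^{-1},\qquad |P_0\rangle\to\Gg_0|P_0\rangle,\qquad\langle f|\to\langle-|
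\label{gauge}
\end{equation}
leaves $|\Phi_t\rangle$ unchanged. It also makes $\L$ conserve probability, because $\partial_u\langle-|\Gg=-\langle-|\Gg\L$. (States on which $\Gg$ vanishes carry no weight and are dropped.) Normalised positive cMPSs are therefore the outputs of Markov dynamics on $\chi$ hidden states, in which some transitions emit a label $\mu$ and others may be silent.

The observable accumulated up to time $u$ is
\begin{equation}
A_u=\sum_{\text{jumps }\mu\text{ up to }u}\alpha_\mu+\int_0^u dv\,\beta(C_v),\qquad A=A_t .
\label{obs}
\end{equation}
A constant $\beta$ only shifts $A$. We thus distinguish {\em jump observables}, with $\beta=0$, from {\em time-integrated observables}, with $\beta$ not constant and $\alpha$ arbitrary.

Fix a real field $s$. Let $\theta(s)$ be the largest eigenvalue of the tilted generator $\sum_\mu e^{-s\alpha_\mu}\W_\mu-\R-s\beta$, and $l(C)>0$ its left eigenvector. The usual driven process has rates $e^{-s\alpha_\mu}W(C\to C')\,l(C')/l(C)$. We denote its operators by $\tilde\W_\mu$ and $\tilde\R$, and its law by $\pi$, or by $\pi_C$ if it starts at $C$. Its density with respect to the original law is $e^{-sA-t\theta(s)}l(C_t)/l(C_0)$, and it accumulates $A$ at the mean rate $a=-\theta'(s)$ \cite{Chetrite2015}.

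The microcanonical ensemble $P$ is the original law conditioned on the shell $a_t\le A<a_t+\Delta$, where $\Delta>0$ is fixed and $a_t=ta+O(1)$. For an integer-valued observable, $\Delta=1$ fixes $A$ exactly. With $x=A-a_t$,
\begin{equation}
P(d\omega)=\frac{w(x,C_t)}{\langle w\rangle_\pi}\,\pi(d\omega),\qquad w(x,C)=\frac{e^{sx}}{l(C)}\,\mathbf{1}_{[0,\Delta)}(x).
\label{micro}
\end{equation}
Let $|\Psi_t^A\rangle$ be the normalised vector that encodes $P$. For $0<\varepsilon<1$, we define $\chi_\varepsilon(t)$ as the least bond dimension of a normalised positive cMPS such that
\begin{equation}
\tfrac12\big\Vert\,|\Phi_t\rangle-|\Psi_t^A\rangle\big\Vert_1\le\varepsilon .
\label{tv}
\end{equation}
This says that the two ensembles agree to within $\varepsilon$ on the probability of every event.

Throughout, $t$ is large. The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $c>0$ involve constants that may depend on the model, the conditioning, $\varepsilon$ and the parameter $\delta$ below, but not on $t$.

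\section{Resolution of an observable and optimal memory}
\label{Sres}

For a jump observable, the sums of $\alpha_\mu$ around closed paths generate a finitely generated subgroup of the real line. Let $\bm\xi=(\xi_1,\dots,\xi_d)$ be a basis of this group over $\Z$. Let $V(C)$ be the sum of $\alpha_\mu$ along a chosen path from $C_0$ to $C$, with $V(C_0)=0$. For $\mu=(C\to C')$ we then have
\begin{equation}
\alpha_\mu=V(C')-V(C)+\bm n_\mu\cdot\bm\xi,\qquad\bm n_\mu\in\Z^d ,
\label{cyc}
\end{equation}
as one sees by closing the two paths to $C'$ with a common return path. We exclude $d=0$, where $A$ is a boundary term. We call $d=1$ the {\em lattice} case, and there we assume that the shell contains a point of $V(C)+\xi_1\Z$ for some $C$, since otherwise $P$ is not defined.

The {\em resolution} of the observable at a large time $\tau$ is
\begin{equation}
h(\tau)=\begin{cases}\max\{h>0:\ \dist(\bm\xi,h\Z^d)\le\tau^{-1/2}\}&\text{for jump observables},\\[2pt]
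\tau^{-1/2}&\text{for time-integrated observables},\end{cases}
\label{res}
\end{equation}
with distances in the maximum norm. It is the coarsest unit to which the weights can be rounded while the fluctuating part of the error stays of order one up to time $\tau$. In all cases $\tau^{-1/2}\le h(\tau)\lesssim1$.

Our result has two parts. First, {\em for every observable and all $\varepsilon,\delta\in(0,1)$ there is a constant $\kappa$ such that}
\begin{equation}
\frac{\sqrt t}{h(t^{1-\delta})}\ \lesssim\ \chi_\varepsilon(t)\ \lesssim\ \frac{\sqrt t}{h(\kappa t)} .
\label{main}
\end{equation}
Letting $\delta\to0$ shows that $\log\chi_\varepsilon(t)/\log t$ has the same upper and lower limits as $\log[\sqrt t/h(t)]/\log t$.

For the second part, let $d\ge2$ and $\bm\lambda=(\xi_2,\dots,\xi_d)/\xi_1$. We say that $\bm\xi$ is {\em badly approximable} if
\begin{equation}
\dist(q\bm\lambda,\Z^{d-1})\ge c\,q^{-1/(d-1)}\qquad\text{for all integers }q\ge1 .
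\label{bad}
\end{equation}
Then {\em for every $\varepsilon\in(0,1)$},
\begin{equation}
\chi_\varepsilon(t)\asymp\begin{cases}t^{1/2}&\text{for lattice observables},\\
t^{1-1/(2d)}&\text{for jump observables with badly approximable }\bm\xi,\\
t&\text{for time-integrated observables}.\end{cases}
\label{sharp}
\end{equation}

The middle exponent comes from the fact that \er{bad} implies
\begin{equation}
h(\tau)\asymp\tau^{-(d-1)/(2d)} .
\label{hbad}
\end{equation}
Indeed, for any $q_0\ge1$, Dirichlet's theorem gives an integer $1\le q\le q_0$ with $\dist(q\bm\lambda,\Z^{d-1})\lesssim q_0^{-1/(d-1)}$, and \er{bad} forces $q\asymp q_0$. The unit $h=|\xi_1|/q$ then has rounding error $\lesssim q_0^{-d/(d-1)}$, which gives the lower bound on $h(\tau)$. Conversely, if $|\bm\xi-h\bm p|\le\tau^{-1/2}$ with $\bm p\in\Z^d$, then $q=|p_1|\asymp1/h$ satisfies $\dist(q\bm\lambda,\Z^{d-1})\lesssim q\tau^{-1/2}$. Equation~\eqref{bad} now gives the upper bound.

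\smallskip

Three consequences deserve mention:

\smallskip $\bullet$
The lower bounds hold for $\varepsilon$ arbitrarily close to one. If $\chi$ is of smaller order than these bounds, the distance in \er{tv} therefore tends to its maximal value, however the rates are designed.

\smallskip $\bullet$
Equation~\eqref{bad} holds with any exponent larger than $1/(d-1)$ for Lebesgue-almost every $\bm\lambda$. By Schmidt's theorem, the same is true if the entries of $\bm\lambda$ are algebraic and, together with $1$, rationally independent \cite{Schmidt1980}. In both cases the argument above gives \er{hbad} up to a factor $\tau^{o(1)}$, so that $\chi_\varepsilon(t)=t^{1-1/(2d)+o(1)}$.

\smallskip $\bullet$
For the entropy production, $\alpha_\mu=\log[W(C\to C')/W(C'\to C)]$, the sums around closed paths are the cycle affinities \cite{Schnakenberg1976}. On a network with $d\ge1$ independent cycles, the $d$ fundamental affinities are a surjective linear function of the logarithms of the rates. The exponent is thus $1-1/(2d)$ for almost all rates.

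\subsection{Example}

Take the model used in Ref.~\cite{Garrahan2016}, a particle hopping at rate $\gamma$ in one direction on a ring of $L\ge3$ sites. The number of hops is a lattice observable with $\xi_1=L$, so $\chi_\varepsilon\asymp t^{1/2}$. Conditioning the same dynamics on the time spent at even sites requires $\chi_\varepsilon\asymp t$.

Now allow hops in both directions, with weight $1$ for forward hops and an irrational weight $\alpha$ for backward ones. Then $\bm\xi=(L,1+\alpha)$. Quadratic irrationals are badly approximable, so $\alpha=\sqrt2$ gives $\chi_\varepsilon\asymp t^{3/4}$.

If $\alpha$ is a Liouville number, there are fractions with $|\lambda-p/q|=\eta\to0$ and $q=\eta^{-o(1)}$. At $\tau=(L\eta)^{-2}$ we have $h(\tau)\ge L/q$. When $\tau$ is a sufficiently large multiple of $\eta^{-2}$, any admissible unit gives a fraction $p'/q'$ closer to $\lambda$ than $p/q$. This forces $q'\ge1/(2q\eta)$ and $h(\tau)\lesssim q\eta$. By \er{main}, $\log\chi_\varepsilon/\log t$ then has lower limit $1/2$ and upper limit $1$.

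\section{Fluctuations of the driven process}
\label{Sfl}

In this section and the next, averages refer to the driven process. Since it mixes exponentially,
\begin{equation}
\langle(A_\ell-\ell a)^2\rangle_C\lesssim\ell\qquad(\ell\ge1),
\label{var}
\end{equation}
and the same holds for the number of jumps of each kind, centred with its stationary rate.

Let $g(k)=\dist(k\bm\xi,2\pi\Z^d)^2$ for jump observables, and $g(k)=\min(1,k^2)$ for time-integrated ones. We claim that, for all real $k$ and $|f|\le1$,
\begin{equation}
\big|\langle e^{ikA_\ell}f(C_\ell)\rangle_C\big|\lesssim e^{-c\ell g(k)} .
\label{char}
\end{equation}
By iteration over unit time steps, it is enough to show that for each $C$ the modulus of $\langle e^{ikA_1}\mathbf 1_{C_1=C}\rangle_C$ is at least $cg(k)$ below its value at $k=0$.

For a jump observable, any closed path can be spliced into one through $C$. Each $\xi_i$ is therefore the difference of the weights of two closed paths from $C$. Both have positive probability of being followed in unit time, and their interference lowers the modulus by at least $c(1-\cos k\xi_i)$. Maximising over $i$ gives the claim.

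For a time-integrated observable, fix for each $C$ a closed {\em reference path} from $C$ along which $\beta$ is not constant. If this path is followed, $A_1$ is a non-constant affine function of the jump times, which have a bounded joint density. Hence $A_1$ has a bounded density on this event. Its conditional characteristic function then has modulus at most $1-c\min(1,k^2)$, which proves \er{char}.

To pass to probabilities, fix a function $F\ge0$ with $F\ge1$ on $[-1,1]$, whose Fourier transform $\hat F$ is smooth and supported in $[-1,1]$. Then
\begin{equation}
\pi_C(A_\ell\in[z,z+r])\le\Big\langle F\Big(\frac{A_\ell-z}{r}\Big)\Big\rangle_C=\frac{r}{2\pi}\int dk\,\hat F(rk)\,\langle e^{ik(A_\ell-z)}\rangle_C .
\label{smooth}
\end{equation}
Summing over translates of $z$ by $\Lambda\Z$ replaces $(2\pi)^{-1}\int dk$ with $\Lambda^{-1}\sum_{k\in2\pi\Z/\Lambda}$. Choose $r$ to be a constant such that $g(k)\ge ck^2$ for $|k|\le1/r$. For any interval $J$ of bounded length we obtain
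\begin{equation}
\pi_C(A_\ell\in J+\Lambda\Z)\lesssim\ell^{-1/2}\qquad(\Lambda\ge\sqrt\ell\,).
\label{anti}
\end{equation}
Outside the lattice case $g$ is continuous and vanishes only at $k=0$. Equation~\eqref{smooth} then also gives, for each fixed $r>0$ and all sufficiently large $t$,
\begin{equation}
\pi(A\in[z,z+r])\lesssim r\,t^{-1/2},
\label{thin}
\end{equation}
with a constant independent of $r$ and $z$.

We also need the lower bound in the local limit theorem (cf.~\cite{Guivarch1988}),
\begin{equation}
\langle w\rangle\gtrsim t^{-1/2}.
\label{llt}
\end{equation}
Perturbation theory for the simple eigenvalue $\theta$ gives $\langle e^{ikx/\sqrt t}f(C_t)\rangle\to e^{-\theta''(s)k^2/2}\bar f$, where $\bar f$ is the stationary mean. Equation~\eqref{char} shows that $\theta''>0$ and justifies dominated convergence. In the lattice case, Fourier inversion over one period at fixed $C_t$ gives \er{llt}. Otherwise, inversion gives $\sqrt t\,\langle F_1(x)\rangle\to\int F_1/\sqrt{2\pi\theta''}$ whenever $\hat F_1$ is smooth with compact support. Take $F_1(x)=x(\Delta-x)F((x-\Delta/2)/r)$. This is non-positive outside the shell and has a positive integral for small $r$, so \er{llt} follows.

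Finally, let $B$ be an event determined by the trajectory up to time $t/2$. Applying \er{anti} to the second half of the trajectory in \er{micro}, and using \er{llt}, we find
\begin{equation}
P(B)\lesssim\pi(B).
\label{dom}
\end{equation}

For $s<0$, \era{anti}{llt} also show that the ensemble conditioned on $A\ge a_t$ is within $O(e^{-|s|\Delta})$ of $P$, uniformly in large $t$ and $\Delta$. By the triangle inequality, \era{main}{sharp} then hold for one-sided conditioning too, and likewise for $A\le a_t$ when $s>0$.

\section{Gauge fixing with a cyclic register}
\label{Sup}

We now prove the upper bounds. The driven process is coupled to a register that accumulates a rounded version of $A$. The register can be cyclic because $A$ fluctuates only on the scale $\sqrt t$.

Fix a large constant $\kappa$; in the error estimates below, implicit constants do not depend on it. Set $h=h(\kappa t)$, except in the lattice case, where we set $h=|\xi_1|$. Let
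\begin{equation}
m=\lceil\sqrt{\kappa t}/h\rceil,\qquad\Lambda=mh .
\end{equation}
Each jump adds an integer $j$ to a counter $N$, and at the final time we estimate $x$ by $hN+b(C_t)=x+E$. The increments and the offset $b$ are chosen as follows.

For a jump observable, take $\bm p\in\Z^d$ with $|h\bm p-\bm\xi|\le(\kappa t)^{-1/2}$, and let $j=\bm n_\mu\cdot\bm p$. Let $K_\mu$ be the number of jumps of kind $\mu$ and $\bar K_\mu$ its stationary rate. With $b(C)=V(C)-a_t-t\sum_\mu\bar K_\mu\,\bm n_\mu\cdot(h\bm p-\bm\xi)$, \er{cyc} gives
\begin{equation}
E=\sum_\mu(K_\mu-t\bar K_\mu)\,\bm n_\mu\cdot(h\bm p-\bm\xi).
\end{equation}
In the lattice case $E=0$.

For a time-integrated observable, $A-t\beta(C_0)$ is a sum over jumps, in which $\mu=(C\to C')$ at time $u$ contributes $\alpha_\mu+(t-u)[\beta(C')-\beta(C)]$. We round each contribution independently to one of the two neighbouring multiples $jh$, with probabilities that preserve its mean. We take $b=t\beta(C_0)-a_t$.

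In both cases $E=E_1+E_2$, with one term from each half of the trajectory. Whatever the configuration at the start of that half,
\begin{equation}
\langle E_i^2\rangle\lesssim1/\kappa .
\label{err}
\end{equation}

Let $\mathcal X$ be the cyclic shift on $m$ states, and $w_\Lambda(x,C)=\sum_{i\in\Z}w(x+i\Lambda,C)$. Consider the positive cMPS of bond dimension $Dm$ defined by
\begin{equation}
\W_\mu(u)=\tilde\W_\mu\otimes\overline{\mathcal X^{\,j}},\qquad\R=\tilde\R\otimes\mathbb I,\qquad|P_0\rangle=|C_0,0\rangle,\qquad\langle f|C,N\rangle=w_\Lambda\big(hN+b(C),C\big)+\frac1t .
\label{reg}
\end{equation}
The bar is the average over the rounding. The final vector depends only on $N$ modulo $m$, and the term $1/t$ makes $\Gg_u$ invertible. After normalisation, \er{gauge} turns this state into a stochastic dynamics, the {\em driven process with memory}.

Before normalisation, the 1-norm distance between this state and $w\,\pi$ is at most $\mathcal E+1/t$, where
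\begin{equation}
\mathcal E=\big\langle|w_\Lambda(x+E,C_t)-w(x,C_t)|\big\rangle .
\end{equation}
The two halves of the trajectory, with their roundings, are independent given $C_{t/2}$. If an event $B$ concerns only one half, \er{anti} for the other half therefore gives
\begin{equation}
\pi(x\in J+\Lambda\Z,\ B)\lesssim t^{-1/2}\max_C\pi_C(B).
\label{half}
\end{equation}
We put $\zeta=\kappa^{-1/3}$ and split $\mathcal E$ into three contributions.

\smallskip
(i) Suppose that $i\zeta\le|E|<(i+1)\zeta$ for an integer $i\ge1$. The integrand is bounded, and vanishes unless $x$ lies, modulo $\Lambda$, in one of three fixed intervals of length $\Delta+1$. One of $|E_1|,|E_2|$ is at least $i\zeta/2$. By \era{err}{half} and Chebyshev's inequality, these events contribute $\lesssim t^{-1/2}\sum_i(\kappa i^2\zeta^2)^{-1}\lesssim\zeta t^{-1/2}$.

\smallskip
(ii) Suppose that $|E|<\zeta$ and $|x|>\Lambda/2$. The integrand vanishes unless $x\in[-1,\Delta+1]+\Lambda\Z$. In one of the halves the increment of $A$ deviates from $ta/2$ by at least $\Lambda/8$. By \era{var}{half}, the contribution is $\lesssim t^{-1/2}\,t/\Lambda^2\le\kappa^{-1}t^{-1/2}$.

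\smallskip
(iii) Suppose that $|E|<\zeta$ and $|x|\le\Lambda/2$. Here $w_\Lambda$ can be replaced by $w$, so in the lattice case the integrand is zero. Otherwise it is $O(1)$ within $\zeta$ of the two edges of the shell, $O(\zeta)$ in the rest of the shell, and zero elsewhere. By \er{thin}, the contribution is $\lesssim\zeta t^{-1/2}$.

\smallskip
Thus $\mathcal E\lesssim\kappa^{-1/3}t^{-1/2}$. Dividing by the normalisation \er{llt}, we get
\begin{equation}
\limsup_{t\to\infty}\big\Vert\,|\Phi_t\rangle-|\Psi_t^A\rangle\big\Vert_1\lesssim\kappa^{-1/3}.
\end{equation}
Choosing $\kappa$ large proves the upper bound in \er{main}. With \er{hbad}, it also proves the upper bounds in \er{sharp}.

\smallskip

The same estimate shows what happens if positivity is dropped. Outside the lattice case, let $E$ be independent of the trajectory, with density proportional to $F(\sqrt\kappa E)$. Steps (i)--(iii) apply unchanged with $\Lambda=\sqrt{\kappa t}$. The average of $w_\Lambda(x+E,C)$ over $E$ is now a trigonometric polynomial in $x$ with $O(\kappa\sqrt t)$ terms, like the energy filters of Ref.~\cite{Lu2021}. Each term gives a cMPS of bond dimension $D$, tilted by a complex field.

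Hence {\em a complex cMPS of bond dimension $O(\sqrt t)$ achieves \er{tv} for every observable}. Any exponent above $1/2$ in \er{main} is the cost of requiring a stochastic dynamics, and cannot be detected from the rank of the state across a cut. (For other separations between positive and general tensor networks, see Ref.~\cite{Glasser2019}.)

\subsection{Example}

Condition the unidirectional ring on making exactly $K$ hops. The usual driven process hops at rate $\gamma_s=\gamma e^{-s}$, with $K=\gamma_st+O(1)$. The position and the register together store the number $n$ of hops made so far, modulo $\chi=mL$. Omitting the term $1/t$ in \er{reg}, the gauge transformation gives the hopping rate
\begin{equation}
\gamma_s\frac{G_u(n+1)}{G_u(n)},\qquad G_u(n)=\sum_{\substack{j\ge0\\ j\equiv K-n\ ({\rm mod}\ \chi)}}e^{-\gamma_s(t-u)}\frac{[\gamma_s(t-u)]^j}{j!}.
\end{equation}
This is a Poisson process conditioned on its total being congruent to $K$. Its distance from $P$ is the probability that the total differs from $K$. If $\chi/\sqrt K\to y$, the Gaussian limit of the Poisson weights gives
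\begin{equation}
\tfrac12\big\Vert\,|\Phi_t\rangle-|\Psi_t^A\rangle\big\Vert_1\to1-\Big(\sum_{i\in\Z}e^{-i^2y^2/2}\Big)^{-1}.
\end{equation}
With $4\sqrt K$ states the limiting error is about $2e^{-8}$. The exact Doob transform, with rate $(K-n)/(t-u)$, uses $K+1$ states.

\section{Memory required for equivalence of ensembles}
\label{Slow}

Take any positive cMPS that obeys \er{tv}, and let $Q$ be the joint law of its hidden path and its record. We may assume that $\chi\le t$, since otherwise there is nothing to prove. Define $C_u$ as the target of the last recorded jump, or $C_0$ if there is none. Equation~\eqref{obs} then makes sense even for records that are not valid trajectories. The {\em memory} $M_u$ consists of the hidden state together with $C_u$. It takes at most $D\chi$ values, and under $Q$ the past and the future are independent given $M_u$.

Let $\nu$ be the probability law proportional to $\min(1,dP/dQ)\,Q$, where $dP/dQ$ is the ratio of the densities of the record. Its normalising constant is at least $1-\varepsilon$. Together with \er{dom}, this gives
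\begin{equation}
\nu\lesssim Q,\qquad\nu(0\le x<\Delta)=1,\qquad\nu\lesssim\pi\ \text{ on records up to time }t/2 .
\label{nu}
\end{equation}
Averages and Shannon entropies $H$ refer to $\nu$ unless stated otherwise. We write $[y]_r=r\lfloor y/r\rfloor$, with $r$ always a power of $1/2$, so that finer roundings determine coarser ones.

\subsection{What the memory determines}

We first show that the memory at one time essentially determines the integer part of $A_u$. Let $t/4\le u\le t/2$. Under $Q$, the variables $[A_u]_1$ and $[A-A_u]_1$ are independent given $M_u$. Their conditional mutual information under $\nu$ is thus at most the relative entropy of $\nu$ with respect to $Q$, which is $O(1)$. In the shell, each of them determines the other up to $O(1)$ choices. Hence $H([A_u]_1|M_u)=O(1)$.

Now let $B$ be any event, with $p=\nu(B)>0$. We have $p\,H([A_u]_1|M_u,B)=O(1)$. By \era{anti}{nu}, we also have $H([A_u]_1|B)\ge\log(p\sqrt t)-O(1)$. Since $H(M_u|B)\le\log(D\chi)$ and $p\log(1/p)\le1$, the chain rule gives
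\begin{equation}
p\,H\big(M_u\,\big|\,[A_u]_1,B\big)\le p\log(\chi/\sqrt t)+O(1).
\label{one}
\end{equation}
For $p=1$ this implies $\chi\gtrsim\sqrt t$, which settles the lattice case.

Next we show that the memory at two nearby times determines the increment between them much more precisely. Cut $[0,t]$ into segments. The cuts may be deterministic. They may also lie on a fixed finite grid, each being chosen by a stopping rule that uses only the previous cut, the memory there, and the record since then. Call the list of cuts and of the memory states at the cuts the {\em skeleton}. By the Markov property, the segments are independent under $Q$ given the skeleton, and the law of each depends only on the data at its two ends.

Select $n=r^{-2}$ of the segments, with fixed positions in the list, and call them $[v_i,u_i]$. We claim that
\begin{equation}
\sum_{i=1}^nH\big([A_{u_i}]_r\,\big|\,v_i,u_i,M_{v_i},M_{u_i},[A_{v_i}]_r,[A_{u_i}]_1\big)\lesssim n .
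\label{two}
\end{equation}

We use Esseen's form of the Kolmogorov--Rogozin inequality \cite{Esseen1968}. If $X_i$ are independent real random variables and $X_i'$ are independent copies, then
\begin{equation}
\sup_z{\rm Prob}\Big(\sum_iX_i\in[z,z+1]\Big)\lesssim\Sigma^{-1/2},\qquad\Sigma=\sum_i\big\langle\min\{1,(X_i-X_i')^2\}\big\rangle,
\label{KR}
\end{equation}
with an absolute constant. We apply it under $Q$, given the skeleton, to $X_i=A_{u_i}-A_{v_i}$. Adding the remaining independent segments cannot increase the left side, so the conditional probability of the shell is $\lesssim\Sigma^{-1/2}$.

Fixing a suitable value of each $X_i'$ gives numbers $z_i$, which depend only on the data at the ends of segment $i$, such that
\begin{equation}
Y=\sum_{i=1}^n\min\{1,(X_i-z_i)^2\}
\end{equation}
has conditional mean at most $\Sigma$. We use \er{KR} on skeletons with $\Sigma>y^{2/3}$, and Markov's inequality on the others. This gives $Q(0\le x<\Delta,\,Y>y)\lesssim y^{-1/3}$. By \er{nu}, therefore, $\langle\log(1+Y)\rangle=O(1)$.

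Given the conditioning data in \er{two}, estimate $A_{u_i}$ by the point of its known unit cell that is closest to $[A_{v_i}]_r+z_i$. The error is at most $r+\min\{1,|X_i-z_i|\}$. Thus $[A_{u_i}]_r$ is specified by an integer correction $U_i$, with $n^{-1}\sum_iU_i^2\lesssim1+Y$. Gibbs' inequality with weights proportional to $1/(1+U^2)$ gives $H(U_i)\le\langle\log(1+U_i^2)\rangle+O(1)$. By concavity, $n^{-1}\sum_iH(U_i)\le\langle\log(1+Y)\rangle+O(1)$, which proves \er{two}.

\subsection{Arbitrary observables}

To prove the lower bound in \er{main}, we show that the memory must also pay for all the binary digits of $A_u$ down to $h=h(t^{1-\delta})$. By \er{one} we may assume $h\le1/2$. The definition \er{res}, applied to the unit $2\pi/|k|$, implies
\begin{equation}
g(k)\ge k^2/t^{1-\delta}\qquad\text{for }|k|\le1/h .
\label{gap}
\end{equation}
For time-integrated observables this inequality is immediate.

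Let $\rho$ be the power of two with $t^{\delta/4}/2<\rho\le t^{\delta/4}$. Choose scales $1=r_0>r_1>\dots>r_{j_*}$ with $r_{j-1}/r_j\le\rho$, $h\le r_{j_*}<2h$ and $j_*=O(1)$. At level $j$, divide $(t/4,t/2]$ into $r_j^{-2}$ blocks of length $\ell_j=tr_j^2/4$. These partitions are nested. Put $\ell_j'=\ell_j/\rho$. By \er{gap},
\begin{equation}
\ell_j'\,g(k)\ge\frac{t^{\delta}}{4\rho^3}\ge\frac{t^{\delta/4}}4\qquad\text{for }\frac1{r_{j-1}}\le|k|\le\frac1{r_j}.
\label{band}
\end{equation}

Let $u$ run over the grid of spacing $\ell'_{j_*}$ in $(t/4,t/2]$, and denote the average over $u$ by a bar. Let $v_j$ be the left end of the level-$j$ block that contains $u$. Let $\F_j$ consist of the record up to $v_j$ together with $M_{v_1},\dots,M_{v_j}$, with $\F_0$ empty. Write $y_j=[A_u]_{r_j}$ and $H_j=H(M_u|y_j,\F_j)$. As $\F_j$ contains $\F_{j-1}$, the chain rule gives
\begin{equation}
H_{j-1}\ge H(M_u|y_{j-1},\F_j)=H_j+H(y_j|y_{j-1},\F_j)-H(y_j|M_u,y_{j-1},\F_j).
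\label{step}
\end{equation}
For a fixed offset $u-v_j$, the intervals $(v_j,u]$ form $r_j^{-2}$ disjoint segments. By \er{two}, the last term in \er{step} thus has average $O(1)$. We will show that
\begin{equation}
\overline{H(y_j|y_{j-1},\F_j)}\ge\log(r_{j-1}/r_j)-O(1).
\label{digit}
\end{equation}
Summing \er{step} over $j$ then gives $\overline{H_0}\ge\log(1/h)-O(1)$. Since $H_0\le\log(\chi/\sqrt t)+O(1)$ by \er{one}, we obtain $\chi\gtrsim\sqrt t/h$, as required.

It remains to prove \er{digit}. Write $r=r_j$, $r'=r_{j-1}$ and $\ell'=\ell_j'$.

{\em Entropy of the digits for the driven process.} Suppose first that $A_{u-\ell'}$ is fixed and that the window $(u-\ell',u]$ is distributed according to $\pi_C$. Let $p(z)$ be the probability that $y_j=z$, and $p'(z')$ the probability that $y_{j-1}=z'$. Take a smooth function $\psi$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$, and split the integral in \er{smooth} using $\psi(r'k)$.

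By \era{char}{band}, the part with $1-\psi$ is $O(t^{-10})$. The part with $\psi$ equals $r\langle\Gamma(A_u-z)\rangle$, where $\Gamma$ is the inverse Fourier transform of $\hat F(rk)\psi(r'k)$. Two integrations by parts give $|\Gamma(y)|\lesssim1/[r'(1+y^2/r'^2)]$. With $z'=[z]_{r'}$, we conclude that
\begin{equation}
p(z)\lesssim\frac r{r'}\,\phi(z')+t^{-10},\qquad\phi(z')=\Big\langle\frac1{1+(A_u-z')^2/r'^2}\Big\rangle,\qquad\sum_{z'\in r'\Z}\phi(z')\lesssim1 .
\end{equation}
The cells in which $t^{-10}$ is the larger term have total probability $O(1/t)$. This is because, by \er{var}, all but $O(1/t)$ of the probability lies in $O(t/r)=O(t^{3/2})$ cells. Dropping their non-negative contributions to the entropy, and marking the remaining sum with a star, we get
\begin{equation}
\sum_zp(z)\log\frac{p'(z')}{p(z)}\ge\log\frac{r'}r-O(1)+{\sum_z}^*p(z)\log\frac{p'(z')}{\phi(z')}\ge\log\frac{r'}r-O(1).
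\label{ideal}
\end{equation}
The last step uses $\log y\ge-1/y$ and the bound on $\sum\phi$.

{\em Comparison with the actual law.} Under $\nu$, the memory states in $\F_j$ may carry information about the future record. We show that they carry too little to affect most windows.

Fix a level-$j$ block and let $\bm M=(M_{v_1},\dots,M_{v_j})$. By \er{nu}, the law of the record up to $t/2$ given $\bm M$ is $\lesssim\pi/\nu(\bm M)$. Its mean relative entropy with respect to $\pi$ is therefore at most $H(\bm M)+O(1)=O(\log t)$.

The grid points of the block with $u-v_j>\ell'$ split into progressions of step $\ell'$, and each progression defines $\rho-1$ disjoint windows $(u-\ell',u]$. Consider the law of such a window given $\bm M$ and the whole record up to $u-\ell'$. By the chain rule, its relative entropy with respect to $\pi_{C_{u-\ell'}}$ is on average $O(\log t/\rho)$. By Pinsker's inequality, its total variation distance $\eta$ from that law is on average $O(\sqrt{\log t/\rho})$.

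Two laws at distance $\eta$ are mixtures with a common component of weight $1-\eta$. Given $y_{j-1}$, the variable $y_j$ takes at most $\rho$ values. If $H_{\rm c}$ is the value of $H(y_j|y_{j-1})$ in the common component, its value in either mixture lies between $(1-\eta)H_{\rm c}$ and $(1-\eta)H_{\rm c}+\eta\log\rho+\log2$. Replacing $\pi_C$ by the actual law of the window thus costs on average $O(1)$ in \er{ideal}.

The conditioning just used includes $\F_j$, so it can only lower the entropy. The omitted grid points form a fraction $1/\rho$ of the total and cost $O(\log\rho/\rho)$. This proves \er{digit} and completes the proof of \er{main}.

\subsection{Bounds up to constants}

We finally prove the two remaining lower bounds in \er{sharp}. A single scale $r$ is enough. Divide $(t/4,t/2]$ into $n=r^{-2}$ blocks of length $\ell=tr^2/4$. We will {\em mark} some of the blocks, in such a way that
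\begin{equation}
\pi_C\big(\text{the block is marked},\ A_\ell\in[z,z+r]\big)\lesssim t^{-1/2}\qquad\text{for all }C,z .
\label{mark}
\end{equation}
Let $n_*$ be the number of marked blocks.

For badly approximable $\bm\xi$, choose $\ell\asymp t^{1/d}$ and mark every block. If $g(k)\le y^2$, then $k\xi_1/2\pi$ is within $O(y)$ of an integer $q$ with $\dist(q\bm\lambda,\Z^{d-1})\lesssim y$. By \er{bad}, distinct such integers differ by $\gtrsim y^{1-d}$. The set $\{|k|\le1/r:g(k)\le y^2\}$ therefore has measure $\lesssim y+y^d/r$. By \era{char}{smooth}, the left side of \er{mark} is $\lesssim r\ell^{-1/2}+\ell^{-d/2}\lesssim t^{-1/2}$.

For a time-integrated observable, choose $1\le\ell<4$, so that $r\asymp t^{-1/2}$. Mark a block if its jumps are exactly the reference path of its initial configuration, as defined in Sec.~\ref{Sfl}. The bounded density found there gives \er{mark}. Under $\pi$, each block is marked with probability at least $c$ given the past. Hence $n_*\ge cn/2$ with probability tending to one under $\pi$, and by \er{nu} also under $\nu$.

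In both cases $n\gg\log t$. Let $Z$ be the list of all marks, together with the values $[A_u]_r$ at the right ends of the marked blocks. Conditioning block by block in \er{mark}, each value of $Z$ has probability at most $[O(t^{-1/2})]^{n_*}$ under $\pi$. By \er{nu},
\begin{equation}
H(Z)\ge\langle n_*\rangle\log\sqrt t-O(n).
\label{Zlow}
\end{equation}
To bound $H(Z)$ from above, we reveal data in three stages.

\smallskip
(i) Reveal the marks, the values $[A_u]_1$ at all block ends, and $[A_{t/4}]_r$, $M_{t/4}$ and $M_{t/2}$. By \era{var}{nu}, each integer increment has variance $O(\ell)$, and so entropy at most $\log\sqrt\ell+O(1)$. This stage costs at most $n\log\sqrt\ell+O(n)$.

\smallskip
(ii) Reveal $M_u$ at the right ends of the marked blocks. Apply \er{one} to each block, with $B$ the event that it is marked. This stage costs at most $\langle n_*\rangle\log(\chi/\sqrt t)+O(n)$.

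\smallskip
(iii) Reveal $[A_u]_r$ at the right ends of the marked blocks, in order. Apply \er{two} with $v_1=t/4$ and $v_{i+1}=u_i$, where $u_i$ is the end of the $i$-th marked block, or $t/2$ if there is none. All the conditioning data have been revealed already, so this stage costs $O(n)$.

\smallskip
Comparing the total with \er{Zlow} gives
\begin{equation}
\langle n_*\rangle\log(t/\chi)\le n\log\sqrt\ell+O(n).
\end{equation}
For badly approximable $\bm\xi$ we have $n_*=n$, so $\chi\gtrsim t/\sqrt\ell\asymp t^{1-1/(2d)}$. For time-integrated observables $\ell=O(1)$ and $\langle n_*\rangle\gtrsim n$, so $\chi\gtrsim t$. This completes the proof of \er{sharp}.

\section{Conclusions}
\label{Scon}

We have extended the gauge equivalence between conditioned and driven processes to sharp conditioning, with an error measured in total variation over the whole trajectory. One cyclic register is enough, and no other stochastic dynamics achieves a smaller memory exponent. That exponent is set by how well the cycle weights of the observable can be approximated by multiples of a common unit. For a given observable it does not depend on the values of the rates, the bias or the accuracy.

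For general weights, \er{main} fixes the exponents but not the order of magnitude, and we do not know whether $\delta$ can be set to zero. We have not optimised constants or their dependence on $\varepsilon$. We have also kept the configuration space finite and fixed. The dependence on system size, in particular near a dynamical phase transition, remains open.

\end{document}
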